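\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The Symmetric Subset Problem in Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Bg}{B^{\ast}[g]}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A $\Bg$ set is a set with no symmetric subset of more than $g$ elements; Sidon sets are
the case $g=2$. Erd\H os asked whether every set of $n$ numbers contains a Sidon set
asymptotically as large as the largest one in $\{1,\dots,n\}$, and Alon and Erd\H os asked
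the corresponding coloring question. We study both questions for $\Bg$ sets as $g$ tends
to infinity, however slowly, with $g=o(n)$.

On the circle we settle both: every $n$-element subset of $\R/\Z$ is a union of
$(1+o(1))\sqrt{n/g}$ $\Bg$ sets, and finite subgroups show that this is best possible. On
the line, every set of $n$ numbers contains a $\Bg$ set of size
$(2/\sqrt\pi-o(1))\sqrt{gn}$. The constant $2/\sqrt\pi>1.128$ replaces the previous
$0.136$, and no constant above $1.244$ is possible. Among sets that are evenly distributed
in an interval, however sparse, arithmetic progressions are asymptotically the worst case
for both questions.
\end{abstract}

\noindent {\bf AMS Msc (2020):} 05D10, 05D40, 11B83.

\tableofcontents

\section{Introduction}

A subset $C$ of an abelian group is {\em symmetric} if $C=s-C$ for some $s$. The largest
symmetric subset of a finite set $A$ has
$$D(A):=\max_s |A\cap(s-A)|$$
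elements, and $A$ is called a $\Bg$ set if $D(A)\le g$. Since $|A\cap(s-A)|$ counts the
ordered pairs of elements of $A$ with sum $s$, the $B^\ast[2]$ sets of real numbers are
the Sidon sets. Suppose that we know nothing about a set $X$ except its size. How large a
$\Bg$ set must it contain, and how many $\Bg$ sets are needed to cover it? We write
\begin{align*}
R(g,X)&:=\max\{|A|\colon A\subseteq X,\ D(A)\le g\},\\
P(g,X)&:=\min\{k\colon X\text{ is a union of $k$ $\Bg$ sets}\},
\end{align*}
and we write $R(g,n)$ and $P(g,n)$ when $X=\{1,\dots,n\}$.

For $g=2$, Erd\H os conjectured that $\{1,\dots,n\}$ is asymptotically the worst set of
$n$ numbers for the first question, and Alon and Erd\H os \cite{AE} suggested the same for
the second (see \cite{BR} and \cite[Problem 530]{Bloom}). This paper concerns large $g$.
Unless we say otherwise, $o(1)$ denotes a quantity that tends to $0$ as $g\to\infty$ and
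$n/g\to\infty$, uniformly in $X$. In particular, $g$ may be a large constant while $n$
tends to infinity.

On the circle $\T:=\R/\Z$ both questions have an exact answer.

\begin{thm}\label{torus.thm}
Fix $d\ge1$. Every $n$-element set $X\subseteq\T^d$ satisfies
$$P(g,X)\le(1+o(1))\sqrt{n/g}\qquad\text{and}\qquad R(g,X)\ge(1-o(1))\sqrt{gn}.$$
Both bounds are best possible: if $X$ is a subgroup, then $P(g,X)\ge\sqrt{n/g}$ and
$R(g,X)\le\sqrt{gn}$.
\end{thm}

The theorem applies to all subsets of cyclic groups and, after rescaling, to all finite
sets of real numbers. On the line one can do better.

\begin{thm}\label{line.thm}
Let $X$ be a set of $n$ real numbers.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item We have $R(g,X)\ge\big(\frac2{\sqrt\pi}-o(1)\big)\sqrt{gn}$.
\item If $X\subseteq[0,1)$ and the discrepancy of $X$ tends to $0$, then
$$R(g,X)\ge(1-o(1))R(g,n)\qquad\text{and}\qquad P(g,X)\le(1+o(1))P(g,n).$$
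\item If $g$ is a fixed even number and $n\to\infty$, then
$R(g,X)\ge\big(\frac2{3\sqrt6}-o(1)\big)\sqrt{gn}$.
\end{enumerate}
\end{thm}

The discrepancy in part (ii) is the supremum of $\big||X\cap I|/n-\lambda(I)\big|$ over
intervals $I\subseteq[0,1)$, where $\lambda$ is Lebesgue measure. Nothing is assumed about
the finer structure of $X$; the first $n$ primes, suitably rescaled, are an example.
Theorem~\ref{torus.thm} is proved in Section~\ref{torus.sec}, and the three parts of
Theorem~\ref{line.thm} are Propositions~\ref{line.prop}, \ref{even.prop}
and~\ref{basic.prop}.

To compare part (i) with the truth, put
\begin{equation}\label{sigma.def}
\sigma:=\sup_{g,n}\frac{R(g,n)}{\sqrt{gn}}.
\end{equation}
Martin and O'Bryant \cite{MO} linked $R(g,n)$ to symmetric subsets of measurable subsets
of $[0,1]$. Adapting a function of Schinzel and Schmidt \cite{SS}, they proved
Theorem~\ref{line.thm}(i) for $X=\{1,\dots,n\}$ when $g/\log n\to\infty$. Cilleruelo and
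Vinuesa \cite{CV} obtained the same constant for this $X$ and large fixed $g$. Cilleruelo,
Ruzsa and Vinuesa \cite{CRV} then showed that $\sigma$ is the correct constant for
$\{1,\dots,n\}$, and that $2/\sigma^2$ is the infimum of $\|f\ast f\|_\infty$ over
probability densities on $[-\frac14,\frac14]$. They also obtained the second bound of
Theorem~\ref{torus.thm} when $X$ is a whole cyclic group of suitable order. Matolcsi and
Vinuesa \cite{MV} found that $\sigma>2/\sqrt\pi$, and recent computations \cite{Y,KP} give
$1.153<\sigma<1.244$.

Much less was known about arbitrary sets. Koml\'os, Sulyok and Szemer\'edi \cite{KSS}
proved that $R(2,X)\gg\sqrt n$, and Abbott \cite{Abbott} improved their constant. The best
previous bound is that of Bailleul and Riblet \cite{BR}, which for even $g$ reads
$$R(g,X)\ge\Big(\frac1{3\sqrt6}-o(1)\Big)\sqrt{gn},\qquad \frac1{3\sqrt6}=0.136\ldots$$
in our normalization. Part (iii) doubles this constant for every even $g$, and part (i)
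multiplies it by more than $8$ for large $g$. We do not determine the best constant for
arbitrary subsets of the line. It lies between $2/\sqrt\pi=1.128\ldots$ and $\sigma$, so
part (i) gives more than $90\%$ of it, and more than $97\%$ if the best known constructions
for $\{1,\dots,n\}$ are nearly optimal.

There is also a consequence for the continuous problem. For a measurable set
$E\subseteq\R$, Martin and O'Bryant \cite[Section 4.3]{MO} define $\Delta_E(\e)$ as the
infimum, over $A\subseteq E$ with $\lambda(A)=\e$, of $\sup_s\lambda(A\cap(s-A))$. Their
upper bound for $E=[0,1]$ and small $\e$ turns out to hold for every $E$.

\begin{cor}\label{continuous.cor}
As $\e\to0^+$, we have $\Delta_E(\e)\le\big(\frac\pi4+o(1)\big)\e^2$, uniformly over all
$E\subseteq\R$ of measure $1$.
\end{cor}

We close the introduction with a word on the method. The random choice used in \cite{MO}
needs $g$ to exceed $\log n$, so for bounded $g$ we use an algebraic model and map $X$
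into it. The arguments of \cite{KSS,Abbott,BR} lose a constant factor in this step,
because they discard the points that collide and the points that cause a carry. We discard
almost nothing. We make the points collide deliberately, a large constant number to each
cell of a torus, and we show that the carries then average out. The order of the real line
supplies the further factor $2/\sqrt\pi$, through a rearrangement inequality.

Several ingredients come from earlier work. The random homomorphism is the one used in
\cite{BR}, and goes back to Erd\H os's method of random dilation. Unions of parabolas with
cancelling quadratic characters are due to Ruzsa \cite{Ruzsa} and to Cilleruelo, Ruzsa and
Vinuesa \cite{CRV}. The weights in Section~\ref{line.sec} are the discrete form of the
function $x^{-1/2}$ of \cite{SS,MO}. Colorings without large monochromatic symmetric
subsets were studied by Banakh, Verbitsky and Vorobets \cite{BVV}.

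\section{Colorings without Large Symmetric Subsets}

Section~\ref{basic.sec} gives a simple argument that shows where the losses occur. In
Section~\ref{finite.sec} we construct a coloring of a finite group, and in
Section~\ref{carry.sec} we move it to a torus. Section~\ref{main.sec} transfers it to an
arbitrary finite set.

\subsection{Notation}

A {\em box} in $\R^d$ is a product of $d$ intervals, which may be empty, single points or
unbounded, and may or may not contain their endpoints. For an odd prime $p$ we write
$\chi$ for the quadratic character of $\F_p$, with $\chi(0)=0$. We use two standard
estimates.
\begin{itemize}
\item {\em The bounded differences inequality} \cite{McD}. If a function of $K$
independent random variables changes by at most $c$ when one variable is changed, then it
differs from its mean by more than $a$ with probability at most $2\exp(-2a^2/(Kc^2))$.
\item {\em Weil's bound} \cite[Theorem 5.41]{LN}. If $z_1,\dots,z_k\in\F_p$ are distinct,
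where $k\ge1$, then $\big|\sum_{t\in\F_p}\chi\big((t+z_1)\cdots(t+z_k)\big)\big|\le
(k-1)\sqrt p$.
\end{itemize}

\begin{lem}\label{hash.lem}
Let $X\subseteq\R^d$ be finite and let $k\ge1$. There is a random map
$\phi\colon X\to\T^k$ whose values are uniformly distributed and pairwise independent, and
such that $\phi(x)+\phi(x')$ depends only on $x+x'$.
\end{lem}

\begin{proof}
The group generated by $X$ is free abelian of finite rank. Send a basis to independent
uniform points of $\T^k$, extend to a homomorphism $\psi$, and put
$\phi(x)=\psi(x)+\beta$, where $\beta$ is another independent uniform point. For
$x\ne x'$, the point $\phi(x)-\phi(x')=\psi(x-x')$ is uniform, and $\phi(x)$ is uniform
conditionally on $\psi$. Finally, $\phi(x)+\phi(x')=\psi(x+x')+2\beta$.
\end{proof}

\subsection{The Basic Argument}\label{basic.sec}

The next proposition follows the proof in \cite{BR}, with a sharper count of collisions.

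\begin{prop}\label{basic.prop}
Fix $g=2k$. As $n\to\infty$, every set $X$ of $n$ real numbers satisfies
$R(g,X)\ge\big(\frac2{3\sqrt6}-o(1)\big)\sqrt{gn}$.
\end{prop}

\begin{proof}
Choose a prime $q$ with $m:=k(q^2+q+1)\sim3n/4$. By Singer's theorem \cite{Singer}, the
group $\Z/(q^2+q+1)\Z$ contains a $B^\ast[2]$ set with $q+1$ elements. Its preimage $S$ in
$\Z/m\Z$ is a $\Bg$ set with $k(q+1)\sim\sqrt{3gn/8}$ elements.

Take $\phi\colon X\to\T$ from Lemma~\ref{hash.lem}. For $c\in S$, let $Y_c$ be the number
of $x\in X$ with $\phi(x)\in[\frac cm,\frac cm+\frac1{2m})$. With $\mu=n/(2m)\to\frac23$,
pairwise independence gives
$$\Pr[Y_c\ge1]\ge\E Y_c-\E\binom{Y_c}2\ge\mu-\frac{\mu^2}2=\frac49+o(1).$$
So for some $\phi$, at least $(\frac49-o(1))|S|$ of these arcs are occupied. Form $A$ by
choosing one element of $X$ from each occupied arc. If $x,x'\in A$ come from the arcs $c$
and $c'$, then $\phi(x)+\phi(x')\in[\frac{c+c'}m,\frac{c+c'+1}m)$. Thus $x+x'$ determines
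$c+c'$, and $D(A)\le D(S)\le g$. It remains to note that
$\frac49\sqrt{3/8}=\frac2{3\sqrt6}$.
\end{proof}

This argument uses only half of each arc of length $1/m$, and it keeps only one point of
each half-arc. For large $g$ we shall avoid both losses.

\subsection{A Coloring of a Finite Group}\label{finite.sec}

Our colors are pairs $(r,b)$ with $r\in\{1,\dots,h\}$ and $b\in\F_p$. We call $r$ the
{\em shade}. The shades will let us give different weights to different parts of $X$ in
Section~\ref{line.sec}; all the other applications have $h=1$.

\begin{lem}\label{finite.lem}
Let $h\ge1$ and $\eta>0$. There is an integer $K$ such that, for every sufficiently large
prime $p$, the group $\Gamma=(\Z/K\Z)\times\F_p^2$ has a partition into sets $S_{r,b}$
with the following properties.
\begin{enumerate}
\item[(a)] For every $r$, we have $\big|\bigcup_bS_{r,b}\big|\ge(\frac1h-\eta)|\Gamma|$.
\item[(b)] For all $r,r',b$ and all $\gamma\in\Gamma$, we have
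$|S_{r,b}\cap(\gamma-S_{r',b})|\le(1+\eta)K/h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent the elements of $\Z/K\Z$ by the integers $0\le z<K$. Choose shades
$\xi_z\in\{1,\dots,h\}$ and signs $e_z\in\{\pm1\}$ independently and uniformly. For
$0\le m<2K$, let $k_m$ be the number of $z$ such that $z$ and $m-z$ both lie in
$\{0,\dots,K-1\}$. Let $Z=Z(m,r,r')$ be the set of those $z$ for which moreover $\xi_z=r$
and $\xi_{m-z}=r'$. At most one $z$ has $z=m-z$, so
$$\E|Z|\le\frac{k_m}{h^2}+1\qquad\text{and}\qquad
\Big|\E\sum_{z\in Z}e_ze_{m-z}\Big|\le1.$$
Changing one pair $(\xi_z,e_z)$ changes each of the quantities $|Z|$,
$\sum_{z\in Z}e_ze_{m-z}$ and $\#\{z\colon\xi_z=r\}$ by at most $4$. Each of them
therefore differs from its mean by more than $K^{2/3}$ with probability at most
$2\exp(-K^{1/3}/8)$. There are $4Kh^2+h$ such quantities. So for large $K$ we can fix the
shades and signs in such a way that, for all $m,r,r'$,
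\begin{equation}\label{signs.eq}
\#\{z\colon\xi_z=r\}\ge\frac Kh-K^{2/3},\qquad
|Z|+\Big|\sum_{z\in Z}e_ze_{m-z}\Big|\le\frac{k_m}{h^2}+2+2K^{2/3}.
\end{equation}

Expanding $\prod_z\frac12\big(1+e_z\chi(t+z)\big)$ and applying Weil's bound, we find that
$p/2^K+O(K\sqrt p)$ elements $t\in\F_p$ satisfy $\chi(t+z)=e_z$ for all $0\le z<K$. For
large $p$ we may choose such a $t$ with $2t+m\ne0$ for all $0\le m<2K$. Define
$$S_{r,b}:=\Big\{\Big(z,\ x,\ b+\frac{x^2}{t+z}\Big)\colon\ \xi_z=r,\ x\in\F_p\Big\}.$$
These sets partition $\Gamma$, and (a) follows from \eqref{signs.eq} if $K$ is large.

To prove (b), write $\gamma=(m_0,u,v)$ with $0\le m_0<K$. An element of
$S_{r,b}\cap(\gamma-S_{r',b})$ corresponds to a choice of $m\in\{m_0,m_0+K\}$, of
$z\in Z(m,r,r')$, and of a solution $x\in\F_p$ of
\begin{equation}\label{quadratic.eq}
\frac{x^2}a+\frac{(u-x)^2}{a'}=v-2b,\qquad\text{where }a=t+z,\quad a'=t+m-z.
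\end{equation}
Put $\beta=a+a'=2t+m\ne0$. The left side of \eqref{quadratic.eq} equals
$$\frac{u^2}\beta+\frac\beta{aa'}\Big(x-\frac{au}\beta\Big)^2,$$
so the number of solutions is
$$1+\chi(aa')\,\chi\big(\beta(v-2b)-u^2\big)
=1+e_ze_{m-z}\,\chi\big(\beta(v-2b)-u^2\big).$$
The last character does not depend on $z$. Summing over $z$ and over the two values of
$m$, and using \eqref{signs.eq} and $k_{m_0}+k_{m_0+K}=K$, we obtain
$$|S_{r,b}\cap(\gamma-S_{r',b})|\le\frac K{h^2}+4+4K^{2/3}.$$
This gives (b) if $K$ is large.
\end{proof}

\subsection{Averaging the Carries}\label{carry.sec}

The next lemma bounds the number of cells that an intersection {\em meets}, and not merely
its measure. We need this because we shall have no control over the position of a point
within its cell.

\begin{lem}\label{carry.lem}
Let $h\ge1$ and $0<\eta\le1$. There is a constant $C_0$ with the following property. For
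every prime $p\ge C_0$, the torus $\T^3$ can be divided into $N\le C_0p^2$ cells of equal
measure, and the cells can be given colors $(r,b)$, so that the unions $U_{r,b}$ of the
cells of each color satisfy:
\begin{enumerate}
\item[(a)] for every $r$, at least $(\frac1h-\eta)N$ cells have shade $r$;
\item[(b)] for all $r,r',b$ and all $y\in\T^3$, the set $U_{r,b}\cap(y-U_{r',b})$ meets at
most $(1+\eta)N/(hp)^2$ cells.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{finite.lem} with $\eta/3$ in place of $\eta$, and choose an integer $Q$
with $(1+1/Q)^3\le1+\eta/3$. Put $(m_1,m_2,m_3)=(K,p,p)$. For $u\in\T^3$ and $\nu=1,2,3$,
write
$$\floor{Qm_\nu u_\nu}=Qc_\nu+j_\nu,\qquad c_\nu\in\Z/m_\nu\Z,\quad 0\le j_\nu<Q.$$
The pair $(c,j)\in\Gamma\times\{0,\dots,Q-1\}^3$ is the cell of $u$, so there are
$N=Q^3Kp^2$ cells. Give the cell $(c,j)$ the color $(r,b)$ if $c\in S_{r,b}$. Then (a) is
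immediate.

Fix $y$, and let $(\gamma,i)$ be its cell. If $u$ lies in the cell $(c,j)$, then
$$m_\nu(y_\nu-u_\nu)\equiv\gamma_\nu-c_\nu+\frac{i_\nu-j_\nu+\theta_\nu}Q\pmod{m_\nu}$$
for some $|\theta_\nu|<1$. The $\Gamma$-component of the cell of $y-u$ is therefore
$\gamma-c-f$, for a carry vector $f\in\{0,1\}^3$. We have $f_\nu=0$ if $j_\nu<i_\nu$ and
$f_\nu=1$ if $j_\nu>i_\nu$; the carry is undetermined only if $j_\nu=i_\nu$. So there are
at most $(Q+1)^3$ possible pairs $(j,f)$.

If $u\in U_{r,b}\cap(y-U_{r',b})$, then $c\in S_{r,b}\cap(\gamma-f-S_{r',b})$. By
Lemma~\ref{finite.lem}(b), the number of cells containing such a point is at most
$$(Q+1)^3\Big(1+\frac\eta3\Big)\frac K{h^2}\le\Big(1+\frac\eta3\Big)^2\frac N{(hp)^2}
\le(1+\eta)\frac N{(hp)^2}.\qedhere$$
\end{proof}

\subsection{The Main Coloring}\label{main.sec}

We can now color almost all of an arbitrary set. The bound in part (b) below is what a
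random coloring would give on average if $X$ were symmetric under every reflection. The
point is that it holds for every $s$, even when $n/p^2$ is only a large constant.

\begin{prop}\label{main.prop}
Let $d,h\ge1$ and $0<\eta\le1$. There is a constant $C$ with the following property. If
$p\ge C$ is prime and $X\subseteq\R^d$ has $n\ge Cp^2$ elements, then there are disjoint
sets $A_{r,b}\subseteq X$ $(1\le r\le h,\ b\in\F_p)$ such that, for every box $B$:
\begin{enumerate}
\item[(a)] for every $r$,
$$\sum_b|B\cap A_{r,b}|\ge\frac{|B\cap X|}h-\eta n;$$
\item[(b)] for all $r,r',b$ and all $s\in\R^d$,
$$|B\cap A_{r,b}\cap(s-A_{r',b})|\le\frac{|B\cap X|+\eta n}{(hp)^2}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $\theta=\eta/3$ and $H=\lceil2d/\theta\rceil$. We first reduce to boundedly many
boxes. On each coordinate axis, list the coordinates of the points of $X$ in
nondecreasing order, and mark those in positions $\lceil jn/H\rceil$ for $1\le j\le H$.
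This divides the axis into at most $2H+1$ pieces: the marked points, and open intervals
each of which contains the coordinate of at most $n/H$ points of $X$. The products of the
pieces divide $X$ into at most $M:=(2H+1)^d$ {\em parts}.

On each axis, at most two pieces meet the corresponding side of a box $B$ without being
contained in it, and these pieces are not marked points. Hence there are unions of parts
$B^-$ and $B^+$ with
\begin{equation}\label{sandwich.eq}
B^-\subseteq B\cap X\subseteq B^+,\qquad |B^+\setminus B^-|\le 2dn/H\le\theta n.
\end{equation}

Apply Lemma~\ref{carry.lem} with $\theta$ in place of $\eta$, obtaining $N\le C_0p^2$
colored cells, and take $\phi\colon X\to\T^3$ from Lemma~\ref{hash.lem}. For a part $Y$
and a cell $\omega$, let $n_{Y,\omega}$ be the number of $x\in Y$ with $\phi(x)\in\omega$.
It has mean $\mu_Y:=|Y|/N$, and by pairwise independence its variance is at most $\mu_Y$.
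Therefore
$$\E\sum_{Y,\omega}|n_{Y,\omega}-\mu_Y|\le N\sum_Y\sqrt{\mu_Y}\le\sqrt{MNn}.$$
Fix a map $\phi$ for which the sum is at most $\sqrt{MNn}$.

For each $Y$ and $\omega$, keep $n'_{Y,\omega}:=\min\{n_{Y,\omega},\floor{\mu_Y}\}$ of
the points of $Y$ that are mapped into $\omega$, and discard the rest. Then
$n'_{Y,\omega}\le\mu_Y$, and
\begin{equation}\label{deficit.eq}
\sum_{Y,\omega}(\mu_Y-n'_{Y,\omega})\le\sqrt{MNn}+MN\le\theta n
\end{equation}
provided that $n\ge4MN/\theta^2$. We ensure this by taking $C=4MC_0/\theta^2$. Let
$A_{r,b}$ be the set of points $x$ that we have kept and for which $\phi(x)\in U_{r,b}$.

To prove (a), sum $n'_{Y,\omega}$ over the parts $Y\subseteq B^-$ and the cells of shade
$r$. By Lemma~\ref{carry.lem}(a), \eqref{deficit.eq} and \eqref{sandwich.eq}, the result
is at least
$$\Big(\frac1h-\theta\Big)|B^-|-\theta n\ge\frac{|B\cap X|}h-3\theta n.$$

To prove (b), fix $s$. The point $y=\phi(x)+\phi(s-x)$ is the same for all
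$x\in X\cap(s-X)$. If $x\in A_{r,b}\cap(s-A_{r',b})$, then
$\phi(x)\in U_{r,b}\cap(y-U_{r',b})$. By Lemma~\ref{carry.lem}(b), this confines $\phi(x)$
to at most $(1+\theta)N/(hp)^2$ cells. We kept at most $|B^+|/N$ points of $B^+$ in each
cell, so the number of such $x$ in $B$ is at most
$$\frac{(1+\theta)|B^+|}{(hp)^2}\le\frac{|B\cap X|+2\theta n}{(hp)^2}.\qedhere$$
\end{proof}

\section{Bounds for $R(g,X)$ and $P(g,X)$}

The prime is chosen in the same way in every application. Fix $\kappa,\theta>0$ and $C$.
If $g$ and $n/g$ are large enough, the prime number theorem supplies a prime with
\begin{equation}\label{prime.eq}
\sqrt{(1+\theta)\kappa n/g}\le p\le(1+\theta)\sqrt{\kappa n/g},
\end{equation}
and this prime satisfies $p\ge C$ and $n\ge Cp^2$. Any set $A$ with
$D(A)\le(1+\theta)\kappa n/p^2$ is then a $\Bg$ set. When $h=1$ we write $A_b$ for
$A_{1,b}$.

\subsection{Subsets of a Torus}\label{torus.sec}

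\begin{prop}\label{torus.prop}
For all $d\ge1$ and $\e>0$ there is an integer $C_1$ such that every finite set
$X\subseteq\T^d$ and every $g\ge C_1$ satisfy
$$P(g,X)\le(1+\e)\sqrt{|X|/g}+C_1.$$
\end{prop}

\begin{proof}
Choose $0<\theta<1$ with $(1+\theta)/(1-\sqrt\theta)\le1+\e$. Let $n=|X|$, and suppose
first that $g\ge C_1$ and $n\ge C_1g$, where $C_1$ is large. Identify $X$ with a subset of
$[0,1)^d$. Apply Proposition~\ref{main.prop} with $h=1$ and $\eta=\theta/2^d$, choosing
$p$ by \eqref{prime.eq} with $\kappa=1$. The sets $A_b$ cover all but at most $\theta n$
points of $X$.

We claim that each $A_b$ is a $\Bg$ set in $\T^d$. Fix $s\in[0,1)^d$. For
$f\in\{0,1\}^d$, let $B_f$ be the box whose $\nu$th side is $[0,s_\nu]$ if $f_\nu=0$ and
$(s_\nu,1)$ if $f_\nu=1$. These boxes partition $[0,1)^d$. For $x\in B_f$, the
representative in $[0,1)^d$ of $s-x$ is $s+f-x$. The number of $x\in A_b$ whose reflection
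in the torus also lies in $A_b$ is therefore
$$\sum_f|B_f\cap A_b\cap(s+f-A_b)|\le\sum_f\frac{|B_f\cap X|+\eta n}{p^2}
=\frac{(1+\theta)n}{p^2}\le g,$$
as claimed.

So at most $(1+\theta)\sqrt{n/g}$ $\Bg$ sets cover all but $\theta n$ points. Repeat this
with the uncovered points for as long as there are at least $C_1g$ of them. A set with
fewer than $C_1g$ points is a union of $C_1$ sets of size at most $g$, and these are
trivially $\Bg$ sets. In all we use at most
$(1+\theta)\sqrt{n/g}\,\sum_{j\ge0}\theta^{j/2}+C_1$ sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus.thm}]
The bound for $P(g,X)$ follows from Proposition~\ref{torus.prop}, and the bound for
$R(g,X)$ follows because $R(g,X)P(g,X)\ge n$. If $X$ is a subgroup and $A\subseteq X$ is a
$\Bg$ set, then $|A|^2=\sum_{s\in X}|A\cap(s-A)|\le gn$. This gives both of the opposite
bounds.
\end{proof}

Proposition~\ref{torus.prop} also holds for finite sets of real numbers, since we can move
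such a set into $[0,1)$ by an affine map, and a subset of $[0,1)$ that is a $\Bg$ set
modulo $1$ is a $\Bg$ set in $\R$.

\subsection{Arbitrary Sets of Real Numbers}\label{line.sec}

A reflection reverses the order of the line. It can therefore match the smallest elements
of $X$ with one another only if it leaves the largest elements unmatched. We exploit this
by giving more weight to the small elements. Put $c_i:=\binom{2i}i4^{-i}$. This sequence
decreases from $c_0=1$, and
\begin{equation}\label{c.eq}
\sum_{i\ge0}c_iz^i=\frac1{\sqrt{1-z}},\qquad\sum_{i=0}^{L-1}c_i=2Lc_L,\qquad
\lim_{L\to\infty}\sqrt L\,c_L=\frac1{\sqrt\pi}.
\end{equation}

\begin{lem}\label{order.lem}
Let $I_0,\dots,I_{L-1}$ be disjoint intervals, listed from left to right, each containing
exactly $m\ge1$ points of $X$. Fix $s\in\R$, and put
$$\pi_{ij}:=\min\big\{|X\cap I_i\cap(s-I_j)|,\ |X\cap I_j\cap(s-I_i)|\big\}.$$
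Then $\sum_{i,j}c_ic_j\pi_{ij}\le m$.
\end{lem}

\begin{proof}
Every row sum and every column sum of the matrix $(\pi_{ij})$ is at most $m$. Suppose that
$\pi_{ij}$ and $\pi_{i'j'}$ are positive and $i<i'$. Then there are points $x<x'$ with
$s-x\in I_j$ and $s-x'\in I_{j'}$, and so $j\ge j'$.

Consequently we can list the pairs $(i,j)$, each repeated $\pi_{ij}$ times, as
$(i_0,j_0),\dots,(i_{t-1},j_{t-1})$, with $i_k$ nondecreasing and $j_k$ nonincreasing. No
value occurs more than $m$ times in either sequence. Hence $i_k\ge\floor{k/m}$ and
$j_k\ge\floor{(t-1-k)/m}$. Since the $c_i$ decrease,
$$\sum_{i,j}c_ic_j\pi_{ij}=\sum_{k=0}^{t-1}c_{i_k}c_{j_k}
\le\sum_{k=0}^{t-1}c_{\floor{k/m}}\,c_{\floor{(t-1-k)/m}}.$$
The last sum is the coefficient of $z^{t-1}$ in
$$\bigg(\frac{1+z+\dots+z^{m-1}}{\sqrt{1-z^m}}\bigg)^2=\frac{1-z^m}{(1-z)^2},$$
and this coefficient is $\min\{t,m\}$.
\end{proof}

\begin{prop}\label{line.prop}
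Let $\e>0$. If $g$ and $n/g$ are sufficiently large in terms of $\e$, then every set $X$
of $n$ real numbers satisfies $R(g,X)\ge\big(\frac2{\sqrt\pi}-\e\big)\sqrt{gn}$.
\end{prop}

\begin{proof}
By \eqref{c.eq}, we can fix an integer $L$ and $0<\theta<1$ such that
$$\frac{1-\theta}{1+\theta}\,2\sqrt L\,c_L\ge\frac2{\sqrt\pi}-\e.$$
Put $h=4^L$, so that $hc_i$ is an integer between $1$ and $h$ for each $i<L$. Apply
Proposition~\ref{main.prop} with $d=1$ and $\eta=\theta/(2hL)$, choosing $p$ by
\eqref{prime.eq} with $\kappa=1/L$. Let $m=\floor{n/L}$, choose intervals
$I_0,\dots,I_{L-1}$ as in Lemma~\ref{order.lem}, and for $b\in\F_p$ define
$$A^{(b)}:=\bigcup_{i=0}^{L-1}\ \bigcup_{r=1}^{hc_i}(I_i\cap A_{r,b}).$$

Fix $b$ and $s$. Let $n_{ij}$ be the number of $x\in A^{(b)}\cap I_i$ with
$s-x\in A^{(b)}\cap I_j$. Apply Proposition~\ref{main.prop}(b) to the interval
$B=I_i\cap(s-I_j)$ and to each of the $h^2c_ic_j$ relevant pairs of shades. This gives
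$$n_{ij}\le\frac{c_ic_j}{p^2}\big(|X\cap I_i\cap(s-I_j)|+\eta n\big).$$
The reflection $x\mapsto s-x$ shows that $n_{ij}=n_{ji}$, so in fact
$n_{ij}\le c_ic_j(\pi_{ij}+\eta n)/p^2$. By Lemma~\ref{order.lem},
$$|A^{(b)}\cap(s-A^{(b)})|=\sum_{i,j}n_{ij}\le\frac{m+\eta L^2n}{p^2}
\le\frac{(1+\theta)n}{Lp^2}\le g.$$
Thus every $A^{(b)}$ is a $\Bg$ set.

By Proposition~\ref{main.prop}(a) and \eqref{c.eq}, for large $n$ we have
$$\sum_b|A^{(b)}|\ge\sum_{i=0}^{L-1}hc_i\Big(\frac mh-\eta n\Big)
=2c_L\Big(Lm-\frac{\theta n}2\Big)\ge2(1-\theta)c_Ln.$$
Since $p\le(1+\theta)\sqrt{n/(Lg)}$, one of the $p$ sets $A^{(b)}$ has at least
$\frac{1-\theta}{1+\theta}\,2\sqrt L\,c_L\sqrt{gn}$ elements.
\end{proof}

To pass between integers and measurable sets we use the correspondence of
\cite[Proposition 3.1]{MO}. For a finite set $S\subseteq\Z$ and an integer $k\ge1$, put
$S^{[k]}:=\bigcup_{i\in S}[\frac{i-1}k,\frac ik)$. For $0\le u<1$, the point $(i-1+u)/k$
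with $i\in S$ lies in $s-S^{[k]}$ exactly when $\floor{ks-u}+2-i\in S$. Integrating over
$u$ gives
\begin{equation}\label{thicken.eq}
\lambda\big(S^{[k]}\cap(s-S^{[k]})\big)\le D(S)/k\qquad\text{for all }s\in\R.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{continuous.cor}]
Fix $\theta>0$, and let $\e$ be small in terms of $\theta$ alone. For every sufficiently
large $n$, there is a set $X$ of $n$ integers with $\lambda(X^{[n]}\setminus E)<\theta\e$.
Put $g=\lceil\frac\pi4(1+\theta)^4\e^2n\rceil$. Both $g$ and $n/g$ are large, so
Proposition~\ref{line.prop} gives a $\Bg$ set $S\subseteq X$ with
$$|S|\ge\frac{2\sqrt{gn}}{(1+\theta)\sqrt\pi}\ge(1+\theta)\e n.$$
Then $S^{[n]}\cap E$ has measure at least $\e$, and \eqref{thicken.eq} shows that
$\Delta_E(\e)\le g/n$. Letting $n\to\infty$, we obtain
$\Delta_E(\e)\le\frac\pi4(1+\theta)^4\e^2$.
\end{proof}

\subsection{Evenly Distributed Sets}

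If $X$ is evenly distributed, then any example in $\{1,\dots,n_0\}$ can be copied into
$X$. In addition to \eqref{sigma.def}, put
$$\sigma':=\inf_{g,n}P(g,n)\sqrt{g/n}.$$
Counting sums gives $\sigma\le\sqrt2$, and hence $\sigma'\ge1/\sigma>0$. The next
proposition implies Theorem~\ref{line.thm}(ii), because $R(g,n)\le\sigma\sqrt{gn}$ and
$P(g,n)\ge\sigma'\sqrt{n/g}$ by definition.

\begin{prop}\label{even.prop}
For every $\e>0$ there is $\delta>0$ with the following property. If $g$ and $n/g$ are
sufficiently large in terms of $\e$, and $X\subseteq[0,1)$ has $n$ elements and
discrepancy at most $\delta$, then
$$R(g,X)\ge(\sigma-\e)\sqrt{gn}\qquad\text{and}\qquad P(g,X)\le(\sigma'+\e)\sqrt{n/g}.$$
\end{prop}

\begin{proof}
Fix positive integers $g_0,n_0$ and $0<\theta<1$, and put $\delta=\eta=\theta/(2n_0^3)$.
Apply Proposition~\ref{main.prop} with $d=h=1$, choosing $p$ by \eqref{prime.eq} with
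$\kappa=g_0/n_0$. Write $I_i=[\frac{i-1}{n_0},\frac i{n_0})$.

Let $S\subseteq\{1,\dots,n_0\}$ be any $B^\ast[g_0]$ set, and let $A=A_b\cap S^{[n_0]}$.
By Proposition~\ref{main.prop}(b), the bound on the discrepancy, and \eqref{thicken.eq},
\begin{align*}
|A\cap(s-A)|&\le\frac1{p^2}\sum_{i,j\in S}\big(|X\cap I_i\cap(s-I_j)|+\eta n\big)\\
&\le\frac n{p^2}\Big(\lambda\big(S^{[n_0]}\cap(s-S^{[n_0]})\big)+n_0^2(\delta+\eta)\Big)
\le\frac{(1+\theta)g_0n}{n_0p^2}\le g.
\end{align*}
So all the sets $A_b\cap S^{[n_0]}$ are $\Bg$ sets.

For the first assertion, take $|S|=R(g_0,n_0)$. By Proposition~\ref{main.prop}(a), these
$p$ sets together have at least $|S|(1/n_0-\delta-\eta)n\ge(1-\theta)|S|n/n_0$ elements.
Hence
$$R(g,X)\ge\frac{1-\theta}{1+\theta}\cdot\frac{R(g_0,n_0)}{\sqrt{g_0n_0}}\,\sqrt{gn}.$$

For the second assertion, let $S$ run over $P(g_0,n_0)$ $B^\ast[g_0]$ sets that cover
$\{1,\dots,n_0\}$. We obtain $pP(g_0,n_0)$ $\Bg$ sets that cover all but at most
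$\theta n$ points of $X$. Covering the remaining points by means of
Proposition~\ref{torus.prop}, we find that
$$P(g,X)\le\Big((1+\theta)P(g_0,n_0)\sqrt{g_0/n_0}+2\sqrt\theta\Big)\sqrt{n/g}+O(1).$$

In each case, choose $(g_0,n_0)$ to come within $\e/2$ of the supremum or infimum, and
then take $\theta$ small. The smaller of the two resulting values of $\delta$ serves for
both assertions.
\end{proof}

\section{Some Remaining Questions}

\subsection{The Worst Set of Real Numbers}

Define
$$\tau:=\liminf_{g\to\infty}\ \liminf_{n\to\infty}\
\min_{X\subseteq\R,\ |X|=n}\frac{R(g,X)}{\sqrt{gn}}.$$
We have shown that $2/\sqrt\pi\le\tau\le\sigma$, and the main question left open is
whether $\tau=\sigma$. By Proposition~\ref{even.prop}, a family of counterexamples would
have to be unevenly distributed at the largest scale. If $\tau=\sigma$, then the proof of
Corollary~\ref{continuous.cor} gives $\Delta_E(\e)\le(\sigma^{-2}+o(1))\e^2$ for every set
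$E$ of measure $1$. We cannot prove this inequality even for all unions of two intervals.

\subsection{Artifacts of the Proof}

Lemma~\ref{order.lem} uses only the order of the elements of $X$, and it depends on the
weights being monotone. The constructions in \cite{MV} that beat $2/\sqrt\pi$ are not
monotone, and we can copy them only into evenly distributed sets.

The proof of Proposition~\ref{main.prop} places many points in each cell, which is why $g$
must be large. It gives nothing for Sidon sets, where our only result is
Proposition~\ref{basic.prop}.

\subsection{Other Groups and Longer Sums}

The error terms in Theorem~\ref{torus.thm} must depend on $d$, since every subset of
$(\Z/2\Z)^d$ is symmetric. Does the theorem hold uniformly for subsets of all finite
abelian groups of odd order?

One can also ask for a sharp version of Theorem~\ref{torus.thm} for sums of three or more
elements, with the number of representations bounded by a large constant. The cancellation
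in Lemma~\ref{finite.lem} is special to sums of two elements, and we know of no substitute
for it.

\end{document}
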